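\documentclass[10pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm,bm}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\nor}[1]{\left\|#1\right\|}
\newcommand{\dd}{\,\mathrm{d}}
\renewcommand{\hat}{\widehat}
\renewcommand{\tilde}{\widetilde}

\title{Low storage entropy stable discontinuous Galerkin methods with high order accuracy on general curvilinear meshes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We present degree $N$ discontinuous Galerkin (DG) schemes for nonlinear conservation laws which satisfy a semi-discrete entropy identity on any quasi-uniform mesh of curved Lipschitz elements. Like the weight-adjusted scheme of Chan and Wilcox, they store $O(N^d)$ numbers and use $O(N^{2d})$ operations per element, and invert only a reference mass matrix. They need no element mapping and no hypothesis on geometric terms, and they are conservative and free-stream preserving on the exact geometry. For $2N+1>d$ we prove convergence to smooth solutions with order $N+1/2$. The result allows curved solid walls, and covers isoparametric meshes on which mapped polynomials are at most second order accurate. The schemes use two polynomials per element, which is the least possible for formulas of weight-adjusted type. One polynomial suffices if a structured linear solve is allowed. On regular curved meshes, we obtain the same conclusions from two low rank corrections of the weight-adjusted scheme.
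\end{abstract}

\maketitle

\section{Introduction}

Entropy stable discontinuous Galerkin (DG) methods combine high order approximation on unstructured meshes with a nonlinear stability estimate that survives inexact quadrature. They are built from entropy conservative two-point fluxes \cite{tadmor} and summation-by-parts (SBP) operators \cite{fisher,chenshu,crean,chan18}. On affine meshes, all elements share the same matrices up to scaling. On curved meshes, each element has its own mass matrix, whose inverse has $O(N^{2d})$ entries for degree $N$ in $d$ dimensions.

Chan and Wilcox \cite{cw} reduced this storage to $O(N^d)$ by means of the weight-adjusted inverse of \cite{chw}. Their main result \cite[Theorem~2]{cw} states that the resulting scheme is entropy conservative if the geometric terms satisfy a discrete geometric conservation law (GCL). They enforce this hypothesis by a polynomial approximation of the geometric terms, following \cite{kopriva}, and recover conservation by approximating the Jacobian or correcting the right hand side. The approach has since been carried over to weaker quadratures, collapsed coordinates, flux reconstruction and hybrid meshes \cite{chan19,montoya,cicchino,keim}. These schemes use mapped polynomials, which lose accuracy unless the mappings become affine sufficiently fast under refinement \cite{abf,botti}. Polynomials in physical coordinates do not have this defect, and Taylor and Chan \cite{taylor} used them in an entropy stable method for cut meshes. However, each cut element then has its own dense mass and differentiation matrices.

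Error estimates for flux differencing schemes are recent. Extending \cite{worku}, Ranocha \cite{ranocha} proved order $N$ for entropy conservative diagonal-norm SBP schemes of order $N>d/2$ on periodic, possibly curved, meshes which satisfy the discrete GCL. Chen, Liu and Shu \cite{cls} proved order $N$ for nodal entropy stable DG methods on affine simplices, under an a priori bound which they justify for $N>1+d/2$. Neither analysis covers entropy projections or weight-adjusted mass matrices. The classical order for dissipative DG methods with exact integration is $N+1/2$ \cite{zhangshu}.

In this work, we obtain the entropy identity of \cite{cw}, with the same orders of storage and work, on general curved meshes and without a GCL hypothesis. The same scheme is exactly conservative and converges with order $N+1/2$, whether or not the elements become affine (Theorem~\ref{thm:main}). It rests on two constructions. The first is a quadrature made of straight segments, for which the GCL holds identically. The second is an explicit substitute for the inverse mass matrix which is exact on physical polynomials.

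Section~\ref{sec:laws} fixes notation. Section~\ref{sec:class} describes a class of schemes which contains that of \cite{cw}, and gives conditions under which they converge. Section~\ref{sec:main} constructs the new scheme, proves the main theorem, and discusses the number of unknowns. Section~\ref{sec:wadg} removes the GCL hypothesis from the weight-adjusted scheme itself.

\section{Nonlinear conservation laws on curved domains}\label{sec:laws}

Let $d\ge2$, and let $\Omega$ be a bounded Lipschitz domain in $\R^d$ or a flat torus. We consider the system
\begin{equation}\label{eq:pde}
\partial_t u+\sum_{i=1}^d\partial_i f_i(u)=0,
\end{equation}
where $u$ takes values in an open convex set $\mathcal U\subset\R^m$. We assume that there is a smooth entropy $U$ with positive definite Hessian. The entropy variables $v(u)=U'(u)$ then map $\mathcal U$ diffeomorphically onto an open set $\mathcal V$. We write the fluxes in these variables as $g_i(v(u))=f_i(u)$, so that $g_i=\psi_i'$ for entropy potentials $\psi_i$. We fix smooth two-point fluxes on $\mathcal V\times\mathcal V$ which are entropy conservative in the sense of \cite{tadmor}:
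\begin{equation}\label{eq:ec}
g_{i,S}(y,y')=g_{i,S}(y',y),\qquad g_{i,S}(y,y)=g_i(y),\qquad (y-y')\cdot g_{i,S}(y,y')=\psi_i(y)-\psi_i(y').
\end{equation}
For the compressible Euler equations one may use the fluxes of \cite{chandrashekar}.

\subsection{Solid walls}

Our entropy identities hold for any boundary flux. In error estimates, $\partial\Omega$ is either empty or a wall in the following sense. We are given smooth wall fluxes $b_i:\mathcal V\to\R^m$ with $y\cdot b_i(y)=\psi_i(y)$. A state $z\in\mathcal V$ satisfies the wall condition for the unit normal $n$ if
\begin{equation}\label{eq:wall}
\sum_i n_i\,z\cdot b_i(y)=0\qquad\text{for all }y\in\mathcal V.
\end{equation}
Differentiating $\sum_i n_i\,y\cdot b_i(y)=\sum_in_i\psi_i(y)$ at $y=z$ then gives
\begin{equation}\label{eq:wallcons}
\sum_i n_ib_i(z)=\sum_i n_ig_i(z).
\end{equation}
For the Euler equations with the physical entropy, $b_i=(0,p\,e_i,0)$, where $p$ is the pressure and $e_i$ is the $i$th coordinate vector. Condition \eqref{eq:wall} then says that the normal velocity vanishes.

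\subsection{Mathematical notation}

Let $N\ge1$, let $P^N$ denote the polynomials of total degree at most $N$, and let $N_p=\dim P^N$.

\begin{assumption}[Mesh]\label{ass:mesh}
The elements $D^k$ are disjoint Lipschitz domains whose closures cover $\overline\Omega$. For some $\rho>0$, each has diameter at most $h$, contains a ball of radius $\rho h$, and satisfies $|\partial D^k|\le h^{d-1}/\rho$. Up to a set of surface measure zero, $\partial D^k$ consists of at most $1/\rho$ faces, each shared with one neighbor or with $\partial\Omega$.
\end{assumption}

The mesh need not be conforming, and the Lipschitz constants of the elements play no role. On a torus we take $h$ small compared with the period and use local coordinates. The next assumption is used only in error estimates.

\begin{assumption}[Smooth solution]\label{ass:sol}
The function $u$ solves \eqref{eq:pde} in $\Omega\times[0,T]$ and extends to a $\mathcal U$-valued $C^{N+2}$ function on a neighborhood of $\overline\Omega\times[0,T]$. The function $z=v(u)$ satisfies \eqref{eq:wall} wherever $\partial\Omega$ has a normal.
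\end{assumption}

In counts of storage and operations, constants depend only on $d$, $m$ and $\rho$. Evaluating a flux or a change of variables counts as one operation. As in \cite{cw}, matrices shared by all elements are not counted as storage per element. In all other estimates, constants may also depend on $N$, the equations, $\Omega$, $u$, $T$ and the penalty parameter, but not on $h$.

\section{A class of discretely entropy stable DG methods}\label{sec:class}

\subsection{Formulation}

The schemes are posed on \emph{cells} $E$, which are elements or pieces of elements and which themselves satisfy Assumption~\ref{ass:mesh}. Each cell carries the following data.
\begin{enumerate}
\item A finite dimensional space $V_E$ of functions, containing the constants, on a compact set $K_E\supseteq\overline E$ of diameter at most $h$. We write $|\phi|_E=\max_{K_E}|\phi|$.
\item A volume quadrature with positive weights and nodes in $\overline E$, which defines an inner product $(\cdot,\cdot)_E$ and a norm $\nor{\cdot}_E$ on $V_E$ and on nodal values.
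\item Face nodes $x_a$, $a\in\cF_E$, with weights $\sigma_a>0$ and scaled normals $\nu_a\in\R^d$. A node $a$ on an interior face has a partner $a^+$ in the neighboring cell, with the same position and weight and with $\nu_{a^+}=-\nu_a$.
\item Flux nodes $x_a\in K_E$, $a\in\cX_E$, and skew-symmetric matrices $S_1,\dots,S_d$ indexed by them.
\end{enumerate}
Let $V_h=\prod_EV_E$ and $(\cdot,\cdot)_h=\sum_E(\cdot,\cdot)_E$, with norm $\nor{\cdot}_h$. For $\phi\in V_h$, we write $\phi_a$ for its value at node $a$, taken from the cell which owns that node. We set $[\phi]_a=\phi_a-\phi_{a^+}$ on interior faces and $[\phi]_a=0$ on $\partial\Omega$. All of this extends componentwise to vector-valued functions. Define
\begin{align*}
\cS_E(y;\phi)&=\sum_i\sum_{a,b\in\cX_E}(S_i)_{ab}\,\phi_a\cdot g_{i,S}(y_a,y_b),\\
\cR(y;\phi)&=\sum_E\Big(\cS_E(y;\phi)+\sum_{a\in\cF_E}\sum_i\nu_{a,i}\,\phi_a\cdot f^*_{a,i}\Big),\\
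\cD(y,\phi)&=\frac12\sum_E\sum_{a\in\cF_E}\sigma_a[y]_a\cdot[\phi]_a+\cD_0(y,\phi).
\end{align*}
Here $f^*_{a,i}=g_{i,S}(y_a,y_{a^+})$ on interior faces, and $f^*_{a,i}$ is a boundary flux on $\partial\Omega$, equal to $b_i(y_a)$ on a wall. The bilinear form $\cD_0$ is symmetric and positive semi-definite, and may be zero.

Fix a basis $\varphi_j$ of $V_h$. Let $\bm V_q$ be the matrix of its values at the volume nodes, and let $\bm W$ be the diagonal matrix of volume weights. A symmetric matrix $\bm A$ takes the place of the inverse mass matrix. It defines an operator $\cP$ which sends nodal values $\chi$ to the member of $V_h$ with coefficients $\bm A\bm V_q^T\bm W\chi$. This operator is self-adjoint for $(\cdot,\cdot)_h$. Given $\lambda\ge0$, the coefficients $\bm u_h$ of the numerical solution $u_h$ satisfy
\begin{equation}\label{eq:scheme}
\frac{\mathrm d\bm u_h}{\mathrm dt}=-\bm A\bm r,\qquad \bm r_j=\cR(\tilde v;\varphi_j)+\lambda\cD(\tilde v,\varphi_j),\qquad \tilde v=\cP v(u_h).
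\end{equation}
The scheme is defined as long as the nodal values of $u_h$ and $\tilde v$ which it uses lie in $\mathcal U$ and $\mathcal V$. Since $\bm A$ is symmetric,
\begin{equation}\label{eq:weak}
(\partial_tu_h,\chi)_h+\cR(\tilde v;\cP\chi)+\lambda\cD(\tilde v,\cP\chi)=0\qquad\text{for all nodal values }\chi.
\end{equation}
The entropy conservative scheme of \cite{cw}, written in the skew-symmetric form of \cite{chan19}, is of this type. The discrete GCL becomes
\begin{equation}\label{eq:gcl}
\sum_{a,b\in\cX_E}(S_i)_{ab}\,\chi(x_a)=-\sum_{a\in\cF_E}\nu_{a,i}\,\chi(x_a)\qquad\text{for every function $\chi$ and all $E$, $i$}.
\end{equation}
The following lemma is the argument of \cite{chan18,cw} in this notation.

\begin{lemma}\label{lem:entropy}
If \eqref{eq:gcl} holds, then
\begin{equation}\label{eq:entropy}
\frac{\mathrm d}{\mathrm dt}(U(u_h),1)_h=\sum_{a\text{ on }\partial\Omega}\sum_i\nu_{a,i}\big(\psi_i(\tilde v_a)-\tilde v_a\cdot f^*_{a,i}\big)-\lambda\cD(\tilde v,\tilde v).
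\end{equation}
Suppose also that the indicator $1_k$ of each element $D^k$ satisfies $\cP1_k=1_k$ and $\cD_0(\cdot,1_k)=0$. Then
\begin{equation}\label{eq:cons}
\frac{\mathrm d}{\mathrm dt}(u_h,1_k)_h=-\sum_{a\text{ on }\partial D^k}\Big(\sum_i\nu_{a,i}f^*_{a,i}+\lambda\sigma_a[\tilde v]_a\Big),
\end{equation}
where the sum runs over face nodes owned by the cells of $D^k$. Moreover, a constant state is steady whenever the boundary flux equals the flux of that state.
\end{lemma}

\begin{proof}
By skew-symmetry, \eqref{eq:ec} and \eqref{eq:gcl},
\[
\cS_E(y;y)=\frac12\sum_{i,a,b}(S_i)_{ab}\big(\psi_i(y_a)-\psi_i(y_b)\big)=-\sum_{a\in\cF_E}\sum_i\nu_{a,i}\psi_i(y_a).
\]
The contributions of $a$ and $a^+$ to $\cR(y;y)$ therefore cancel, again by \eqref{eq:ec}, and
\begin{equation}\label{eq:Ryy}
\cR(y;y)=\sum_{a\text{ on }\partial\Omega}\sum_i\nu_{a,i}\big(y_a\cdot f^*_{a,i}-\psi_i(y_a)\big).
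\end{equation}
Taking $\chi=v(u_h)$ in \eqref{eq:weak} gives \eqref{eq:entropy}. Taking $\chi=1_k$ in each component gives \eqref{eq:cons}, because $\cS_E(y;\phi)=0$ for constant $\phi$. If $u_h$ is constant, then $\tilde v=v(u_h)$ and $\cD(\tilde v,\cdot)=0$, while $\cR(\tilde v;\cdot)=0$ by \eqref{eq:gcl}.
\end{proof}

\subsection{A criterion for convergence}

We use three conditions on the discretization.
\begin{itemize}
\item[(C1)] On each cell $E$ and face $f$,
\begin{gather*}
\sum_{i,a,b}|(S_i)_{ab}|\le Ch^{d-1},\qquad \sum_{a\text{ on }f}\sigma_a\le C|f|,\qquad |\nu_a-\sigma_an(x_a)|\le Ch^{N+1}\sigma_a,\\
(1,1)_E\le Ch^d,\qquad |\phi|_E\le Ch^{-d/2}\nor{\phi}_E\quad\text{for }\phi\in V_E.
\end{gather*}
\item[(C2)] For all nodal values $\chi$, $\nor{\cP\chi}_h\le C\nor{\chi}_h$ and $|\cP\chi|_E\le C\max|\chi|$. If $\chi$ is $C^{N+1}$ near $\overline\Omega$, then $|\cP\chi-\chi|_E\le Ch^{N+1}\nor{\chi}_{C^{N+1}}$.
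\item[(C3)] Let $y=\cP z$ and
\[
\tau_E(\phi)=(\partial_tu,\phi)_E+\cS_E(y;\phi)+\sum_{a\in\cF_E}\sum_i\nu_{a,i}\,\phi_a\cdot g_i(z(x_a)).
\]
Uniformly on $[0,T]$, we have $\cD_0(y,y)\le Ch^{2N+1}$ and
\[
\Big|\sum_E\tau_E(\phi)\Big|\le Ch^{N+1/2}\big(\nor{\phi}_h+\cD_0(\phi,\phi)^{1/2}\big)\qquad\text{for all }\phi\in V_h^m.
\]
\end{itemize}
The next proof uses the relative entropy \cite{dafermos}. The cancellation in its second step is the one used for collocated schemes in \cite{ranocha}. Here we apply it around $\cP z$ and include the wall terms.

\begin{lemma}\label{lem:conv}
Suppose that Assumption~\ref{ass:sol}, \eqref{eq:gcl} and \textup{(C1)--(C3)} hold. Let $\lambda>0$ and $u_h(0)=\cP u(0)$, and use the wall flux on $\partial\Omega$. There are $\delta,h_0,C>0$ such that, for $h\le h_0$,
\begin{equation}\label{eq:error}
\nor{u_h(t)-u(t)}_{L^2(\Omega)}\le Ch^{N+1/2}
\end{equation}
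for as long as $t\le T$ and $|v(u_h)-z|\le\delta$ at the volume nodes. If $2N+1>d$, then $u_h$ exists and satisfies \eqref{eq:error} on all of $[0,T]$.
\end{lemma}

\begin{proof}
Let $e=v(u_h)-z$ at the volume nodes, $y=\cP z$, and $\xi=\cP e=\tilde v-y$. By (C2) we can choose $\delta$ and $h_0$ so that, while $\max|e|\le\delta$, the values of $z+se$ and $y+s\xi$ for $0\le s\le1$ lie in a fixed compact subset of $\mathcal V$. The relative entropy
\[
\cE=\big(U(u_h)-U(u)-z\cdot(u_h-u),1\big)_h
\]
is then comparable to both $\nor{u_h-u}_h^2$ and $\nor{e}_h^2$, and $\cE(0)\le Ch^{2N+2}$. There are at most $Ch^{-d}$ cells. Hence the face weights sum to at most $Ch^{-1}$, and those on $\partial\Omega$ sum to at most $C$.

\emph{Step 1: evolution of $\cE$.} Differentiation gives $\cE'=(\partial_tu_h,e)_h-(\partial_tz,u_h-u)_h$. We have $u_h-u=U''(u)^{-1}e+O(|e|^2)$ and $\partial_tz=U''(u)\partial_tu$. Since $\cP$ is self-adjoint and $\cP\partial_tu-\partial_tu=O(h^{N+1})$,
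\[
(\partial_tz,u_h-u)_h=(\partial_tu,e)_h+O(\cE)=(\partial_tu,\xi)_h+O(\cE+h^{2N+2}).
\]
Taking $\chi=e$ in \eqref{eq:weak}, we obtain
\begin{equation}\label{eq:step1}
\cE'+\lambda\cD(\xi,\xi)=-\cR(y+\xi;\xi)-(\partial_tu,\xi)_h-\lambda\cD(y,\xi)+O(\cE+h^{2N+2}).
\end{equation}

\emph{Step 2: the nonlinear terms.} For the wall flux, the right hand side of \eqref{eq:Ryy} vanishes. Applying this to $y+s\xi$ gives
\[
\theta(s):=\cR(y+s\xi;y)=-s\,\cR(y+s\xi;\xi).
\]
Thus $\theta(0)=0$, $\theta'(0)=-\cR(y;\xi)$ and $\theta(1)=-\cR(y+\xi;\xi)$. The function $\theta$ is a sum of volume, interface and wall terms of the forms
\begin{gather*}
\tfrac12(S_i)_{ab}(y_a-y_b)\cdot g_{i,S}(y_a+s\xi_a,y_b+s\xi_b),\qquad
\tfrac12\nu_{a,i}[y]_a\cdot g_{i,S}(y_a+s\xi_a,y_{a^+}+s\xi_{a^+}),\\
\big(\nu_{a,i}y_a-\sigma_an_i(x_a)z(x_a)\big)\cdot b_i(y_a+s\xi_a),
\end{gather*}
where \eqref{eq:wall} was used for the last. Since $z$ is Lipschitz and $y-z=O(h^{N+1})$, (C1) shows that the norms of the coefficients of these fluxes sum to at most $Ch^d$ on each cell. Hence $|\theta''|\le C\sum_Eh^d|\xi|_E^2\le C\nor{\xi}_h^2\le C\cE$, and Taylor's theorem gives
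\begin{equation}\label{eq:step2}
|\cR(y+\xi;\xi)-\cR(y;\xi)|\le C\cE.
\end{equation}

\emph{Step 3: consistency.} With $f^*$ evaluated at $y$,
\[
\cR(y;\xi)+(\partial_tu,\xi)_h=\sum_E\tau_E(\xi)+\sum_E\sum_{a\in\cF_E}\xi_a\cdot\eta_a,\qquad \eta_a=\sum_i\nu_{a,i}\big(f^*_{a,i}-g_i(z(x_a))\big).
\]
By (C1), (C2) and \eqref{eq:wallcons}, $|\eta_a|\le Ch^{N+1}\sigma_a$. On interior faces $\eta_{a^+}=-\eta_a$, so these faces contribute at most
\[
Ch^{N+1}\sum_a\sigma_a|[\xi]_a|\le Ch^{N+1/2}\cD(\xi,\xi)^{1/2}.
\]
The wall contributes at most $Ch^{N+1}(\sum_a\sigma_a|\xi_a|^2)^{1/2}\le Ch^{N+1/2}\nor{\xi}_h$. Finally, $[y]_a=O(h^{N+1})$ and (C3) give $\cD(y,y)\le Ch^{2N+1}$.

\emph{Step 4: conclusion.} Insert these bounds, (C3) and \eqref{eq:step2} into \eqref{eq:step1}. Young's inequality gives $\cE'\le C\cE+Ch^{2N+1}$, so $\cE\le Ch^{2N+1}$ by Gronwall's lemma. Applying (C1) to $u_h-\cP u$ and (C2) to $u$ yields
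\[
\sum_Eh^d|u_h-u|_E^2\le Ch^{2N+1}.
\]
This implies \eqref{eq:error} and $\max|e|\le Ch^{(2N+1-d)/2}$. If $2N+1>d$, the latter bound is below $\delta/2$ for small $h$. By continuity the threshold $\delta$ is never reached, and the solution of \eqref{eq:scheme} continues to time $T$.
\end{proof}

\subsection{Accuracy of flux differencing}

To verify (C3) we use the following lemma. When tested against a polynomial, flux differencing is one order more accurate than the underlying differentiation matrix.

\begin{lemma}\label{lem:sbp}
Let $\hat D$ be a reference interval or simplex with nodes $\hat x_a$. Let $\hat W$ and $\hat B_j$ be diagonal matrices whose entries give quadratures for $\int_{\hat D}p$ and $\int_{\partial\hat D}p\,\hat n_j$, exact on $P^{2N}$ and $P^{2N+1}$ respectively. Suppose that $\hat Q_j+\hat Q_j^T=\hat B_j$, and that $\hat Q_jp=\hat W\hat\partial_jp$ at the nodes for $p\in P^N$. Set $\hat S_j=\hat Q_j-\hat Q_j^T$. Then, for $\phi\in P^N$ and symmetric $F\in C^{N+2}(\hat D\times\hat D)$,
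\[
\Big|\sum_{a,b}(\hat S_j)_{ab}\phi(\hat x_a)F(\hat x_a,\hat x_b)+\int_{\hat D}F(\hat x,\hat x)\,\hat\partial_j\phi\dd\hat x\Big|\le C\nor{\phi}_{L^\infty}\max_{|\alpha|=N+2}\nor{\partial^\alpha F}_{L^\infty}.
\]
\end{lemma}

\begin{proof}
The Taylor polynomials of $F$ about a diagonal point are symmetric. It therefore suffices to show that the left hand side vanishes for symmetric polynomials $F$ of total degree at most $N+1$.

If $\deg p+\deg q\le N+1$, then $(\phi p)^T\hat Q_jq=\int_{\hat D}\phi p\,\hat\partial_jq$. For $\deg q\le N$ this holds because the integrand has degree at most $2N$. Otherwise $p$ is constant, and $\phi^T\hat Q_jq=\phi^T\hat B_jq-q^T\hat W\hat\partial_j\phi$, where both quadratures are exact.

By symmetry, $\hat\partial_j[F(\hat x,\hat x)]$ is twice the corresponding derivative in the second argument. Since $\hat S_j=2\hat Q_j-\hat B_j$, the sum in the statement equals
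\[
\int_{\hat D}\phi\,\hat\partial_j[F(\hat x,\hat x)]-\int_{\partial\hat D}\phi\,F(\hat x,\hat x)\,\hat n_j=-\int_{\hat D}F(\hat x,\hat x)\,\hat\partial_j\phi.\qedhere
\]
\end{proof}

\section{Low storage DG methods on general curved meshes}\label{sec:main}

\subsection{Approximation spaces and quadrature rules}

Fix a simplex $\hat D$ which contains the origin and lies in the ball of radius $1/2$ about it. Let $x_0$ be the center of a ball of radius $\rho h$ in $D^k$. We divide $D^k$ into an affine \emph{core} and a curved \emph{shell},
\[
D^k_0=x_0+\rho h\,\operatorname{int}\hat D,\qquad D^k_1=D^k\setminus\overline{D^k_0}.
\]
These are the cells. They satisfy Assumption~\ref{ass:mesh} with a smaller constant, which depends only on $\rho$ and $d$. For both cells, $K_E$ is the closed convex hull of $D^k$, and $V_E=P^N$ in the physical coordinates. Our basis consists of the monomials in $(x-x_0)/(\rho h)$. Scaling and equivalence of norms on $P^N$ give
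\begin{equation}\label{eq:inverse}
|p|_E\le Ch^{-d/2}\nor{p}_{L^2(E)},\qquad |\partial_ip|_E\le Ch^{-1}|p|_E,\qquad p\in P^N.
\end{equation}

We use the Richter--Tchakaloff theorem \cite{richter,bayer}: given a finite positive measure on a measurable space and $r$ integrable functions, there is a quadrature with positive weights and at most $r$ nodes in that space which integrates these functions exactly. It provides a volume rule on each cell which is exact on $P^{2N}$. Applied to the points of a face $f$ at which the normal exists, it also provides a rule with
\begin{equation}\label{eq:face}
\sum_{a\text{ on }f}\sigma_a=|f|,\qquad \sum_{a\text{ on }f}\nu_a\,p(x_a)=\int_fp\,n\quad\text{for }p\in P^{2N+1},\qquad \nu_a=\sigma_an(x_a).
\end{equation}
The two cells adjacent to $f$ use the same rule with opposite normals. Each rule has $O(N^d)$ nodes. Positive rules of this kind were used for entropy stable schemes in \cite{taylor}.

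\subsection{Volume terms without geometric factors}

We next approximate volume integrals by weighted sums of line integrals. The segments are arranged so that their endpoints cancel everywhere except at the face nodes.

\begin{lemma}\label{lem:segments}
For each cell $E$ there are $O(N^d)$ oriented segments $s=[s^-,s^+]\subset K_E$ and weights $c_s\in\R^d$ such that, for each $i$,
\begin{align}
\sum_sc_{s,i}\big(\chi(s^+)-\chi(s^-)\big)&=\sum_{a\in\cF_E}\nu_{a,i}\chi(x_a)&&\text{for every function }\chi,\label{eq:seg1}\\
\sum_sc_{s,i}\int_sq\cdot\mathrm dx&=\int_Eq_i&&\text{for every }q\in(P^{2N})^d,\label{eq:seg2}
\end{align}
and $\sum_s|c_{s,i}|\le4|\partial E|$. Each segment has $x_0$ as an endpoint or is parallel to a coordinate axis.
\end{lemma}

\begin{proof}
Include each ray $[x_0,x_a]$, $a\in\cF_E$, with weight $\nu_a$. Since $\sum_a\nu_a=\int_{\partial E}n=0$, the rays alone satisfy \eqref{eq:seg1}. Adding closed loops preserves \eqref{eq:seg1}, and we choose the loops to obtain \eqref{eq:seg2}.

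Fix $i$. A \emph{chord} is the closure $[x,x']$ of a component of the intersection of $E$ with a line parallel to $e_i$, oriented along $e_i$. Counting the chords on each line and integrating over the lines defines a measure $\mu_i$ on chords. Distinct chords have distinct final points on $\partial E$. The area formula for the projection of $\partial E$ along $e_i$ thus shows that $\mu_i$ has mass at most $|\partial E|$. By Fubini's theorem, every continuous vector field $q$ satisfies
\begin{equation}\label{eq:fubini}
\int_Eq_i=\int\Big(\int_\gamma q\cdot\mathrm dx\Big)\dd\mu_i(\gamma).
\end{equation}

For a chord $\gamma=[x,x']$, let $\triangle\gamma$ be the loop $x_0\to x\to x'\to x_0$. For $q\in(P^{2N})^d$, the function $p(x)=\int_{[x_0,x]}q\cdot\mathrm dx$ belongs to $P^{2N+1}$, and
\[
\int_\gamma q\cdot\mathrm dx=\int_{\triangle\gamma}q\cdot\mathrm dx+p(x')-p(x).
\]
By \eqref{eq:fubini} applied to $\nabla p$, the divergence theorem and \eqref{eq:face}, the $\mu_i$-integral of $p(x')-p(x)$ is $\sum_a\nu_{a,i}p(x_a)$. Hence
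\[
\int_Eq_i=\int\Big(\int_{\triangle\gamma}q\cdot\mathrm dx\Big)\dd\mu_i(\gamma)+\sum_{a\in\cF_E}\nu_{a,i}\int_{[x_0,x_a]}q\cdot\mathrm dx.
\]
Apply the Richter--Tchakaloff theorem to $\mu_i$, the constant function, and the functions $\gamma\mapsto\int_{\triangle\gamma}q\cdot\mathrm dx$ with $q$ in a basis of $(P^{2N})^d$. It replaces $\mu_i$ by $O(N^d)$ chords with weights $\beta_\gamma>0$ of the same total mass. Include the three sides of each $\triangle\gamma$ with weight $\beta_\gamma e_i$. Doing this for every $i$ gives \eqref{eq:seg2}. The rays contribute at most $|\partial E|$ to $\sum_s|c_{s,i}|$, and the loops at most $3|\partial E|$.
\end{proof}

Let $\hat Q$ be the differentiation matrix on the $N+2$ Gauss--Lobatto nodes of $[0,1]$, multiplied on the left by the quadrature weights. It satisfies the hypotheses of Lemma~\ref{lem:sbp} with $\hat B=\operatorname{diag}(-1,0,\dots,0,1)$. We take the Gauss--Lobatto nodes of all the segments as flux nodes, and set
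\begin{equation}\label{eq:S}
S_i=\operatorname{blockdiag}_s\big(c_{s,i}\hat S\big),\qquad \hat S=\hat Q-\hat Q^T.
\end{equation}
Since $\hat S\bm1=-\hat B\bm1$, identity \eqref{eq:seg1} is exactly the GCL \eqref{eq:gcl}. One-dimensional flux differencing along the coordinate lines of a tensor product element is well known \cite{fisher,pazner}. Lemma~\ref{lem:segments} supplies suitable lines for an element of any shape.

\subsection{An explicit substitute for the inverse mass matrix}

Let $\bm M_0$ and $\bm M_1$ be the mass matrices of the core and the shell. The first is $(\rho h)^d$ times a reference matrix. The second depends on the element, but can be applied by quadrature. We take $\bm A$ to be block diagonal, with element blocks
\begin{equation}\label{eq:A}
\bm A^k=\begin{pmatrix}\bm M_0^{-1}-\bm M_0^{-1}\bm M_1\bm M_0^{-1}&\bm M_0^{-1}\\ \bm M_0^{-1}&\bm0\end{pmatrix}.
\end{equation}
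This matrix is symmetric and indefinite; Section~\ref{sec:class} uses only its symmetry. Write $\phi_0,\phi_1$ for the core and shell polynomials of $\phi\in V_h$. On $D^k$, the pair $\cP\chi=(p_0,p_1)$ is determined by
\begin{equation}\label{eq:P}
(p_1,q)_{D^k_0}=(\chi,q)_{D^k_0},\qquad (p_0-p_1,q)_{D^k_0}=(\chi-p_1,q)_{D^k_1},\qquad q\in P^N.
\end{equation}
Thus $\chi$ is fitted on the core, the fit is extended to the shell, and the moments lost on the shell are restored on the core. We also penalize the difference between the two polynomials by
\begin{equation}\label{eq:D0}
\cD_0(y,\phi)=h^{-1}\sum_k(y_0-y_1,\phi_0-\phi_1)_{D^k_0}.
\end{equation}
Polynomial extension and penalties of this kind are familiar from unfitted finite elements \cite{badia,burman}. The symmetric correction in \eqref{eq:A} is modeled on balancing preconditioners \cite{mandel}.

\begin{lemma}\label{lem:P}
The operator \eqref{eq:P} reproduces every $p\in P^N$ on $D^k$ and satisfies \textup{(C2)}. Moreover,
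\begin{equation}\label{eq:orth}
(\cP\chi-\chi,q)_{D^k_0}+(\cP\chi-\chi,q)_{D^k_1}=0\qquad\text{for all }q\in P^N.
\end{equation}
\end{lemma}

\begin{proof}
If $\chi=p$, then \eqref{eq:P} gives $p_1=p$ and then $p_0=p$. Adding the two equations in \eqref{eq:P} gives \eqref{eq:orth}. The first equation implies $\nor{p_1}_{D^k_0}\le\nor{\chi}_{D^k_0}$. By \eqref{eq:inverse}, $\nor{q}_{D^k_1}\le C\nor{q}_{D^k_0}$ on $P^N$. The second equation with $q=p_0-p_1$ therefore implies $\nor{p_0-p_1}_{D^k_0}\le C\nor{\chi-p_1}_{D^k_1}$. It follows that
\[
|p_0|_E+|p_1|_E\le Ch^{-d/2}\big(\nor{\chi}_{D^k_0}+\nor{\chi}_{D^k_1}\big),
\]
which gives both stability bounds in (C2). The approximation bound follows by subtracting from $\chi$ its Taylor polynomial of degree $N$.
\end{proof}

\subsection{Entropy stability, cost and convergence}

We can now prove the main result.

\begin{theorem}\label{thm:main}
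Let $d\ge2$ and $N\ge1$, and let the mesh satisfy Assumption~\ref{ass:mesh}. The scheme \eqref{eq:scheme} defined by \eqref{eq:S}, \eqref{eq:A} and \eqref{eq:D0} has the following properties.
\begin{enumerate}
\item[(i)] It satisfies \eqref{eq:entropy}, so it is entropy conservative for $\lambda=0$ and entropy stable for $\lambda>0$. It satisfies the local conservation law \eqref{eq:cons} with $(u_h,1_k)_h=\int_{D^k}u_h$, and it is free-stream preserving.
\item[(ii)] It stores $O(N^d)$ numbers per element. The right hand side can be evaluated in $O(N^{2d})$ operations per element, and the only matrix inverted is a reference mass matrix.
\item[(iii)] Let Assumption~\ref{ass:sol} hold, let $\lambda>0$ and $u_h(0)=\cP u(0)$, and use the wall flux on $\partial\Omega$. If $2N+1>d$, then for $h\le h_0$ the solution exists on $[0,T]$ and
\[
\max_{0\le t\le T}\nor{u_h(t)-u(t)}_{L^2(\Omega)}\le Ch^{N+1/2}.
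\]
The constants $C$ and $h_0$ depend on the mesh only through $\rho$. If $2N+1\le d$, the bound holds for as long as the nodal error stays below a threshold independent of $h$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) We have verified \eqref{eq:gcl}. Lemma~\ref{lem:P} gives $\cP1_k=1_k$, and clearly $\cD_0(\cdot,1_k)=0$. Hence Lemma~\ref{lem:entropy} applies. The volume rules integrate $u_h$ exactly.

(ii) We store the $2mN_p$ unknowns, the volume and face rules, and the endpoints and weights of the segments. Evaluating a polynomial at a point takes $O(N^d)$ operations. Evaluation at all volume and face nodes, its transpose, and multiplication by $\bm M_0^{-1}$ therefore take $O(N^{2d})$ operations. This covers $\bm A^k$, $\cP$, $\cD$ and the face fluxes.

A polynomial can also be restricted to a segment in $O(N^d)$ operations. On a line through $x_0$, we evaluate its homogeneous components at the direction of the line. On a line parallel to an axis, we substitute the other $d-1$ coordinates. Evaluation at the Gauss--Lobatto nodes and flux differencing then take $O(N^2)$ operations, and testing against the basis is the transpose of the evaluation. The total for all segments is $O(N^d(N^d+N^2))=O(N^{2d})$.

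(iii) We apply Lemma~\ref{lem:conv}. Condition (C1) follows from \eqref{eq:inverse}, \eqref{eq:face} and Lemma~\ref{lem:segments}, and (C2) from Lemma~\ref{lem:P}. It remains to verify (C3).

Both polynomials $y_0,y_1$ of $y=\cP z$ differ from $z$ by $O(h^{N+1})$ on $K_E$, so $\cD_0(y,y)\le Ch^{2N+1}$. Comparing them with the Taylor polynomial of $z$ of degree $N$ and using \eqref{eq:inverse} shows that all their derivatives are bounded independently of $h$.

Write $X\doteq Y$ if $|X-Y|\le Ch^{d+N+1}|\phi|_E$. Parametrize a segment by $x(r)$, $0\le r\le1$. The symmetric function $F(r,r')=g_{i,S}(y(x(r)),y(x(r')))$ has derivatives of order $N+2$ of size $O(h^{N+2})$. Lemma~\ref{lem:sbp} and the bound $\sum_s|c_{s,i}|\le Ch^{d-1}$ give the first relation in
\begin{equation}\label{eq:vol}
\cS_E(y;\phi)\doteq-\sum_i\sum_sc_{s,i}\int_sg_i(y)\cdot\mathrm d\phi\doteq-\sum_i\int_Eg_i(y)\cdot\partial_i\phi.
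\end{equation}
For the second, replace $g_i(y)$ by its Taylor polynomial of degree $N+1$ and use \eqref{eq:seg2}. The remainder is $O(h^{N+2})$, and $|\partial_j\phi|_E\le Ch^{-1}|\phi|_E$. Likewise, Taylor expansion of $\partial_tu$ to degree $N$ and of $g_i(z)$ to degree $N+1$ gives
\begin{equation}\label{eq:quad}
(\partial_tu,\phi)_E\doteq\int_E\partial_tu\cdot\phi,\qquad \sum_{a\in\cF_E}\nu_{a,i}\,\phi_a\cdot g_i(z(x_a))\doteq\int_{\partial E}n_i\,\phi\cdot g_i(z).
\end{equation}
Combining \eqref{eq:vol} and \eqref{eq:quad} with the weak form of \eqref{eq:pde} on $E$, we find
\begin{equation}\label{eq:tau}
\tau_E(\phi)\doteq-\sum_i\int_E\big(g_i(y)-g_i(z)\big)\cdot\partial_i\phi.
\end{equation}

Let $H_i=g_i'(z(x_0))$, which is the same matrix for both cells of $D^k$. Then $g_i(y)-g_i(z)=H_i(y-z)+O(h^{N+2})$. Also, $y-z$ is within $O(h^{N+2})$ of a polynomial of degree $N+1$, whose product with $\partial_i\phi$ is integrated exactly. Hence
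\[
\tau_E(\phi)\doteq-\sum_i\big(H_i(y-z),\partial_i\phi\big)_E.
\]
Add the right hand sides for the two cells, and use \eqref{eq:orth} with $q=H_i^T\partial_i\phi_1$. What remains is bounded by
\[
\sum_i\Big|\big(H_i(y-z),\partial_i(\phi_0-\phi_1)\big)_{D^k_0}\Big|\le Ch^{N+d/2}\nor{\phi_0-\phi_1}_{D^k_0}.
\]
Summing over the $O(h^{-d})$ elements and using the Cauchy--Schwarz inequality gives
\[
\Big|\sum_E\tau_E(\phi)\Big|\le Ch^{N+1/2}\cD_0(\phi,\phi)^{1/2}+Ch^{N+1}\nor{\phi}_h,
\]
which proves (C3).
\end{proof}

\begin{remark}
For $N\ge2$, part (iii) cannot hold for mapped polynomials of degree $N$, even with exact mass matrices. This is the known effect described in \cite{abf,botti}. Take an isoparametric simplicial mesh of the unit torus in which one element mapping has a first component $\Phi_1$ of exact degree $N$. Scale the mesh by $h=1/L$, with $L$ an integer, and repeat it periodically. Assumption~\ref{ass:mesh} holds uniformly, up to a fixed rescaling of $h$. On a copy of that element translated by $c$, the pullback of $\chi(x)=\sin(2\pi x_1)$ is a member of $P^N$ plus $\frac12\partial_1^2\chi(c)h^2\Phi_1^2+O(h^3)$. Since $\Phi_1^2\notin P^N$, the best $L^2$ approximation error is bounded below by a positive multiple of $h^2$ for small $h$.
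\end{remark}

\subsection{The number of unknowns}

The scheme above has $2N_p$ unknowns per element and equation. One might hope to reproduce $P^N$ with $N_p$ unknowns by a more elaborate weight-adjusted formula, that is, by sums and products of fixed matrices and scalings by the weights and their reciprocals. For over-integrated rules this is impossible.

\begin{theorem}\label{thm:rank}
Fix nodes $x_1,\dots,x_{N_q}$ such that a member of $P^{2N}$ is determined by its values at any $N_q-1$ of them. Let $\bm V$ be the matrix of nodal values of a basis of $P^N$, and let $\bm W=\operatorname{diag}(w)$. Let $\bm P(w)$ be an $N_q\times N_q$ matrix whose entries are polynomials in the $w_a$ and $1/w_a$. Suppose that
\[
\bm P\bm V=\bm V,\qquad \bm W\bm P=\bm P^T\bm W
\]
for all $w$ in a nonempty open set of positive vectors. Then $\operatorname{rank}\bm P(w)\ge2N_p$ for almost every $w$.
\end{theorem}

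\begin{proof}
The identities $\bm P\bm V=\bm V$ and $\bm V^T\bm W\bm P=\bm V^T\bm W$ are identities between Laurent polynomials. They therefore hold for every $w$ with nonzero entries, of either sign.

On $P^{2N}$, evaluation at any one node is a linear combination of the evaluations at the others. Hence no coordinate vanishes identically on the space of vectors $w$ with $\sum_aw_ap(x_a)=0$ for all $p\in P^{2N}$. Choose $w^0$ in this space with all entries nonzero. At $w^0$ we have $\bm V^T\bm W\bm V=0$. The restriction of $\bm V^T\bm W$ to the range of $\bm P$ has rank $N_p$, and its kernel contains the $N_p$-dimensional range of $\bm V$. Thus $\operatorname{rank}\bm P(w^0)\ge2N_p$. Some minor of order $2N_p$ is then a nonzero Laurent polynomial, and is nonzero almost everywhere.
\end{proof}

Formula \eqref{eq:P} attains this bound. Let $\bm\pi$ be the matrix sending $\chi$ to the nodal values of $p_1$, formed once from the weights of the core. Then \eqref{eq:P} reads $\bm P=\bm\pi+\bm W^{-1}\bm\pi^T\bm W(\bm I-\bm\pi)$. With $\bm\pi$ held fixed, this matrix satisfies both identities for every $w$ and has rank at most $2N_p$.

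The extra unknowns can be avoided if an element-dependent solve is allowed.

\begin{theorem}\label{thm:exact}
Take the elements as cells, with $V_E=P^N$, the matrices \eqref{eq:S}, $\cD_0=0$, and $\bm A$ the exact inverse mass matrix. This scheme has $N_p$ unknowns per element and equation, and satisfies parts \textup{(i)} and \textup{(iii)} of Theorem~\ref{thm:main}. In exact arithmetic, its right hand side can be evaluated from $O(N^d)$ stored numbers per element in $O(N^{2d}\log(N+1))$ operations. For $d=2,3$, a randomized algorithm does so in $O(N^{2d})$ expected operations.
\end{theorem}

\begin{proof}
Now $\cP$ is the discrete orthogonal projection. It satisfies (C2) by \eqref{eq:inverse}, and $(H_i(y-z),\partial_i\phi)_E=0$. The proof of Theorem~\ref{thm:main} therefore applies, and only the cost of the mass solve remains.

The mass matrix has entries $m_{\alpha+\beta}$, and we store the $O(N^d)$ moments $m_\gamma$. Multiplication by this matrix is a convolution, which the fast Fourier transform performs in $O(N^d\log(N+1))$ operations. The conjugate gradient method terminates after at most $N_p$ products, which gives the first bound.

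For the second, group the monomials by $(\alpha_2,\dots,\alpha_d)$ and order each group by $\alpha_1$. There are $O(N^{d-1})$ groups, and each block of the mass matrix is a Hankel matrix. Its Hankel displacement is thus supported on $O(N^{d-1})$ rows and columns, which can be written down from the moments. Given such a representation, a Hankel-like system of size $p$ and displacement rank $r$ can be solved by a Las Vegas algorithm in $O(r^{\omega-1}p\,(\log p)^{O(1)})$ operations, where $\omega<2.38$ is an exponent for matrix multiplication \cite{bjms}. Finally, $(d-1)(\omega-1)+d<2d$ for $d=2,3$.
\end{proof}

The last algorithm uses fast matrix multiplication and a temporary workspace larger than $O(N^d)$, and is of theoretical interest only.

\section{Removing the geometric conservation law from the weight-adjusted scheme}\label{sec:wadg}

On regular curved meshes, one can keep the unknowns, nodes and reference matrices of \cite{cw}, and use exact Jacobians and geometric terms. The mappings need not be polynomial.

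\begin{assumption}[Regular mapped mesh]\label{ass:map}
In addition to Assumption~\ref{ass:mesh}, each element is the image of a reference simplex $\hat D$ under a diffeomorphism $\Phi_k$ with Jacobian $J\ge h^d/C$ and $|\hat\partial^\alpha\Phi_k|\le Ch^{|\alpha|}$ for $1\le|\alpha|\le N+3$. The reference volume and face rules have positive weights and degrees $2N$ and $2N+1$. Face nodes lie in the interiors of faces, and the mapped face rules of neighboring elements coincide.
\end{assumption}

The cells are the elements, $K_E=\overline E$, $V_E$ is the mapped space $P^N(\hat D)$, and $\cD_0=0$. The volume weights are $w_a=\hat w_aJ(\hat x_a)$, and $\sigma_a$ are the mapped face weights. The flux nodes are the volume and face nodes together. On these nodes, the decoupled SBP operators $\hat Q_j$ of \cite{chan18,cw} satisfy the hypotheses of Lemma~\ref{lem:sbp}, with $\hat W$ equal to zero at face nodes. Let $G_{ij}=J\,\partial\hat x_j/\partial x_i$, and let $\hat\Pi$ be the discrete orthogonal projection onto $P^N$ on $\hat D$. With exact geometry, the scheme of \cite{cw} uses
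\[
\nu^0_a=\sigma_an(x_a),\qquad (S^0_i)_{ab}=\sum_j(\hat S_j)_{ab}\frac{G_{ij}(\hat x_a)+G_{ij}(\hat x_b)}2,\qquad \tilde\Pi\chi=\hat\Pi\big(J^{-1}\hat\Pi(J\chi)\big).
\]

We first adjust the normals so that each face $f$ has its exact vector area:
\begin{equation}\label{eq:nu}
\nu_a=\nu^0_a+\frac{\sigma_a}{\sum_{b\text{ on }f}\sigma_b}\Big(\int_fn-\sum_{b\text{ on }f}\nu^0_b\Big).
\end{equation}
They remain opposite across each face. Let $\bm\nu_i$ be the vector of the $\nu_{a,i}$, and let $\bar{\bm w}$ be the vector of the $w_a/\sum_bw_b$, both extended by zero to all flux nodes. Let $\pi_0\chi=\bar{\bm w}^T\chi$ be the element mean. We set
\begin{equation}\label{eq:corr}
S_i=S^0_i+\bar{\bm w}\bm\zeta_i^T-\bm\zeta_i\bar{\bm w}^T,\qquad \bm\zeta_i=S^0_i\bm1+\bm\nu_i,\qquad \cP=\pi_0+(I-\pi_0)\tilde\Pi(I-\pi_0).
\end{equation}
The operator $\cP$ is self-adjoint with range in $V_h$, so it corresponds to a symmetric matrix $\bm A$. The correction of $S^0_i$ has the same purpose as the optimization of geometric terms in \cite{crean}, but it is explicit.

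\begin{theorem}\label{thm:wadg}
Under Assumption~\ref{ass:map}, the scheme defined by \eqref{eq:nu} and \eqref{eq:corr} satisfies \eqref{eq:entropy} and \eqref{eq:cons} and is free-stream preserving. It has the same unknowns and the same orders of storage and work as the scheme of \cite{cw}. It satisfies part \textup{(iii)} of Theorem~\ref{thm:main}, with constants which also depend on those in Assumption~\ref{ass:map} and on the reference rules.
\end{theorem}

\begin{proof}
By skew-symmetry and \eqref{eq:nu}, $\bm1^T\bm\zeta_i=\int_{\partial E}n_i=0$. Hence $S_i\bm1=S^0_i\bm1-\bm\zeta_i=-\bm\nu_i$, which gives \eqref{eq:gcl}. Also $\cP1_k=1_k$, so Lemma~\ref{lem:entropy} applies. The corrections require $O(1)$ additional vectors per element and $O(1)$ additional operations per entry of $S_i$.

It remains to verify (C1)--(C3), which we do in reference coordinates. Derivatives of order $l$ of $J$, of $G_{ij}$, and of the pullback of a smooth function are $O(h^{d+l})$, $O(h^{d-1+l})$ and $O(h^l)$ respectively, for the orders used below. Since $\sigma_a$ is comparable to $h^{d-1}$ and the face rule is exact on $P^{N+1}$, we have
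\begin{equation}\label{eq:nuerr}
\nu_a-\nu^0_a=O(h^{d+N+1})=O(h^{N+2})\,\sigma_a.
\end{equation}
Condition (C1) now follows by scaling, as do the stability bounds in (C2).

For $\chi\in C^{N+1}$, we have $\tilde\Pi\chi-\hat\Pi\chi=-\hat\Pi\big(J^{-1}(I-\hat\Pi)(J\chi)\big)$. The function $(I-\hat\Pi)(J\chi)$ is $O(h^{d+N+1})$ and is annihilated by $\hat\Pi$, while $J^{-1}$ differs from a constant by $O(h^{1-d})$. Thus $\tilde\Pi\chi-\hat\Pi\chi=O(h^{N+2})$. Similarly, $\hat\Pi\chi-\chi=O(h^{N+1})$ has zero discrete mean on $\hat D$, so $\pi_0(\hat\Pi\chi-\chi)=O(h^{N+2})$. Applying the first estimate to $\chi-\pi_0\chi$ gives
\begin{equation}\label{eq:close}
\cP\chi=\hat\Pi\chi-\pi_0(\hat\Pi\chi-\chi)+O(h^{N+2})=\hat\Pi\chi+O(h^{N+2}).
\end{equation}
This completes (C2). Comparison with a Taylor polynomial also shows that $y=\cP z$ satisfies $|\hat\partial^\alpha y|\le Ch^{|\alpha|}$.

We use $\doteq$ as before. Apply Lemma~\ref{lem:sbp} to the symmetric functions
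\[
F(\hat x,\hat x')=\tfrac12\big(G_{ij}(\hat x)+G_{ij}(\hat x')\big)\,g_{i,S}(y(\hat x),y(\hat x')),
\]
whose derivatives of order $N+2$ are $O(h^{d+N+1})$. Summing over $j$ gives
\begin{equation}\label{eq:vol0}
\sum_{a,b}(S^0_i)_{ab}\,\phi_a\cdot g_{i,S}(y_a,y_b)\doteq-\int_Eg_i(y)\cdot\partial_i\phi.
\end{equation}
The relations \eqref{eq:quad} follow from \eqref{eq:nuerr} and Taylor expansion of $J\partial_tu$ and $G_{ij}g_i(z)$.

We next bound the correction in \eqref{eq:corr}. The vector $S^0_i\bm1+\bm\nu^0_i$ equals $\sum_j\hat Q_jG_{ij}$. The degree $N$ Taylor polynomials of the $G_{ij}$ inherit the identity $\sum_j\hat\partial_jG_{ij}=0$ and are differentiated exactly. Hence $\bm\zeta_i=O(h^{d+N})$. The arguments for \eqref{eq:vol0} and \eqref{eq:quad}, with a constant in place of the flux, also give
\[
\phi^T\bm\zeta_i\doteq-\int_E\partial_i\phi+\int_{\partial E}n_i\phi=0.
\]
Since $g_{i,S}(y_a,y_b)$ is constant on the element up to $O(h)$ and $\bm1^T\bm\zeta_i=0$, these two bounds imply
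\[
\sum_{a,b}(S_i-S^0_i)_{ab}\,\phi_a\cdot g_{i,S}(y_a,y_b)\doteq0.
\]

Thus \eqref{eq:tau} holds. Transform its integral to $\hat D$, linearize $g_i$, and freeze $G_{ij}$ and $g_i'(z)$ at one point. Up to $O(h^{d+N+1})|\phi|_E$, the result is a combination, with coefficients of size $O(h^{d-1})$, of integrals over $\hat D$ of a component of $y-z$ times a component of $\hat\partial_j\phi$. Each such integral differs from its quadrature by $O(h^{N+2})|\phi|_E$. The quadrature is itself $O(h^{N+2})|\phi|_E$, by \eqref{eq:close} and the orthogonality of $\hat\Pi$. Hence $\tau_E(\phi)\doteq0$, which gives (C3).
\end{proof}

\begin{remark}
On isoparametric triangles the $G_{ij}$ belong to $P^{N-1}$, so $\nu=\nu^0$ and $S_i=S^0_i$. The proof of the error estimate also applies with $\tilde\Pi$ in place of $\cP$. Under Assumption~\ref{ass:map}, it therefore covers the unmodified scheme of \cite{cw} on such meshes, with the jump penalty used here. The correction of $\tilde\Pi$ serves to reproduce constants. Indeed,
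\[
(\tilde\Pi1-1,1)_E=\sum_a\hat w_a\,\frac{(J-\hat\Pi J)^2}{J}(\hat x_a),
\]
so $\tilde\Pi1=1$ only if $J$ agrees with a member of $P^N$ at the volume nodes.
\end{remark}

\section{Conclusions}

Entropy stability, exact conservation, $O(N^d)$ storage and convergence of order $N+1/2$ can be achieved together on general curved meshes. No element mapping is needed, and the geometric conservation law holds by construction. An explicit formula achieves this with two polynomials per element, and a structured solve achieves it with one. On regular meshes, low rank corrections of the weight-adjusted scheme are enough.

Several questions remain open. The analysis is semi-discrete, and we report no computations. In two and three dimensions, the error estimate is unconditional except for $N=1$, $d=3$, where it requires that the pointwise error stay small. The constants are uniform in the mesh but not in $N$. In particular, \eqref{eq:P} extrapolates from the core, so its norm can grow exponentially with $N$ and restrict the time step; the projections in Theorems~\ref{thm:exact} and~\ref{thm:wadg} do not extrapolate. Finally, the rules of Section~\ref{sec:main} must be precomputed for each element and generally have more nodes than mapped rules. Numerical experiments would be needed to determine when the gain in accuracy justifies this cost.

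\begin{thebibliography}{99}
\bibitem{tadmor} E.~Tadmor. The numerical viscosity of entropy stable schemes for systems of conservation laws.~I. \emph{Math. Comp.} 49 (1987), 91--103.
\bibitem{fisher} T.~C. Fisher and M.~H. Carpenter. High-order entropy stable finite difference schemes for nonlinear conservation laws: finite domains. \emph{J. Comput. Phys.} 252 (2013), 518--557.
\bibitem{chenshu} T.~Chen and C.-W. Shu. Entropy stable high order discontinuous Galerkin methods with suitable quadrature rules for hyperbolic conservation laws. \emph{J. Comput. Phys.} 345 (2017), 427--461.
\bibitem{crean} J.~Crean, J.~E. Hicken, D.~C. Del Rey Fern\'andez, D.~W. Zingg and M.~H. Carpenter. Entropy-stable summation-by-parts discretization of the Euler equations on general curved elements. \emph{J. Comput. Phys.} 356 (2018), 410--438.
\bibitem{chan18} J.~Chan. On discretely entropy conservative and entropy stable discontinuous Galerkin methods. \emph{J. Comput. Phys.} 362 (2018), 346--374.
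\bibitem{cw} J.~Chan and L.~C. Wilcox. Discretely entropy stable weight-adjusted discontinuous Galerkin methods on curvilinear meshes. arXiv:1805.10934, 2018. Journal version in \emph{J. Comput. Phys.} 378 (2019), 366--393.
\bibitem{chw} J.~Chan, R.~J. Hewett and T.~Warburton. Weight-adjusted discontinuous Galerkin methods: curvilinear meshes. \emph{SIAM J. Sci. Comput.} 39 (2017), A2395--A2421.
\bibitem{kopriva} D.~A. Kopriva. Metric identities and the discontinuous spectral element method on curvilinear meshes. \emph{J. Sci. Comput.} 26 (2006), 301--327.
\bibitem{chan19} J.~Chan. Skew-symmetric entropy stable modal discontinuous Galerkin formulations. \emph{J. Sci. Comput.} 81 (2019), 459--485.
\bibitem{montoya} T.~Montoya and D.~W. Zingg. Efficient entropy-stable discontinuous spectral-element methods using tensor-product summation-by-parts operators on triangles and tetrahedra. arXiv:2312.07874, 2023.
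\bibitem{cicchino} A.~Cicchino and S.~Nadarajah. Discretely nonlinearly stable weight-adjusted flux reconstruction high-order method for compressible flows on curvilinear grids. arXiv:2312.07725, 2023.
\bibitem{keim} J.~Keim, A.~Schwarz, P.~Kopper, M.~Blind, C.~Rohde and A.~Beck. Entropy stable high-order discontinuous Galerkin spectral-element methods on curvilinear, hybrid meshes. arXiv:2507.04334, 2025.
\bibitem{abf} D.~N. Arnold, D.~Boffi and R.~S. Falk. Approximation by quadrilateral finite elements. \emph{Math. Comp.} 71 (2002), 909--922.
\bibitem{botti} L.~Botti. Influence of reference-to-physical frame mappings on approximation properties of discontinuous piecewise polynomial spaces. \emph{J. Sci. Comput.} 52 (2012), 675--703.
\bibitem{taylor} C.~G. Taylor and J.~Chan. An entropy stable high-order discontinuous Galerkin method on cut meshes. arXiv:2412.13002, 2024.
\bibitem{worku} Z.~A. Worku, D.~C. Del Rey Fern\'andez and D.~W. Zingg. Convergence of entropy-stable continuous summation-by-parts discretizations of symmetric hyperbolic conservation laws. arXiv:2603.18369, 2026.
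\bibitem{ranocha} H.~Ranocha. Convergence of entropy-conservative summation-by-parts discretizations to smooth solutions of hyperbolic conservation laws. arXiv:2607.27049, 2026.
\bibitem{cls} X.-K. Chen, Y.~Liu and C.-W. Shu. The error estimate of entropy-stable discontinuous Galerkin methods for hyperbolic conservation laws. arXiv:2608.06642, 2026.
\bibitem{zhangshu} Q.~Zhang and C.-W. Shu. Error estimates to smooth solutions of Runge--Kutta discontinuous Galerkin method for symmetrizable systems of conservation laws. \emph{SIAM J. Numer. Anal.} 44 (2006), 1703--1720.
\bibitem{chandrashekar} P.~Chandrashekar. Kinetic energy preserving and entropy stable finite volume schemes for compressible Euler and Navier--Stokes equations. \emph{Commun. Comput. Phys.} 14 (2013), 1252--1286.
\bibitem{dafermos} C.~M. Dafermos. The second law of thermodynamics and stability. \emph{Arch. Rational Mech. Anal.} 70 (1979), 167--179.
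\bibitem{richter} H.~Richter. Parameterfreie Absch\"atzung und Realisierung von Erwartungswerten. \emph{Bl. Deutsch. Ges. Versicherungsmath.} 3 (1957), 147--162.
\bibitem{bayer} C.~Bayer and J.~Teichmann. The proof of Tchakaloff's theorem. \emph{Proc. Amer. Math. Soc.} 134 (2006), 3035--3040.
\bibitem{pazner} W.~Pazner and P.-O. Persson. Analysis and entropy stability of the line-based discontinuous Galerkin method. \emph{J. Sci. Comput.} 80 (2019), 376--402.
\bibitem{badia} S.~Badia, F.~Verdugo and A.~F. Mart\'in. The aggregated unfitted finite element method for elliptic problems. \emph{Comput. Methods Appl. Mech. Engrg.} 336 (2018), 533--553.
\bibitem{burman} E.~Burman. Ghost penalty. \emph{C. R. Math. Acad. Sci. Paris} 348 (2010), 1217--1220.
\bibitem{mandel} J.~Mandel. Balancing domain decomposition. \emph{Comm. Numer. Methods Engrg.} 9 (1993), 233--241.
\bibitem{bjms} A.~Bostan, C.-P. Jeannerod, C.~Mouilleron and \'E.~Schost. On matrices with displacement structure: generalized operators and faster algorithms. \emph{SIAM J. Matrix Anal. Appl.} 38 (2017), 733--775.
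\end{thebibliography}

\end{document}
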